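\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kbar}{\overline{k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title{Descent on elliptic surfaces with functions of norm one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $p$-descent theorem of Gillibert and Levin, which bounds the Mordell-Weil rank of an elliptic surface by means of the Picard group of its $p$-torsion curve. The descent map is obtained by evaluating a function of norm exactly one, and its injectivity comes down to the uniqueness of a $p$-th root of norm one. The proof uses no cohomology and treats all primes $p$ together.
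\end{abstract}


\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{GL}. Let $S$ be a smooth projective geometrically integral curve of genus $\gamma$ over a field $k$, and let $E$ be a nonconstant elliptic curve over $k(S)$ with conductor $\mathfrak{f}_E$. The classical estimate
$$
\rk_\Z E(k(S))\leq 4\gamma-4+\deg(\mathfrak{f}_E)
$$
is insensitive to $k$, and Ulmer \cite[\S9]{Ulmer} asked for bounds which take the arithmetic of $k$ into account. Gillibert and Levin obtained such bounds by embedding most of $E(k(S))/pE(k(S))$ in the Picard group of the curve of nonzero $p$-torsion points of $E$.

Their embedding is constructed in \'etale cohomology, and its injectivity rests on a theorem of Djabri, Schaefer and Smart \cite{DSS}. We define an embedding by a formula, and we prove injectivity by exhibiting, for each point $P$ of the kernel, a rational point $Q$ with $pQ=P$.


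\subsection{The $p$-descent theorem}

We fix the following data.
\begin{enumerate}
\item $k$ is a perfect field, and $p$ is a prime number invertible in $k$.
\item $S$ is a curve as above, $K=k(S)$, and $K^s\supset\kbar$ is a separable closure of $K$.
\item $E$ is an elliptic curve over $K$, with N\'eron model $\E\to S$ and set of bad places $\Sigma$. Thus $\E(S)=E(K)$.
\item At a closed point $v\in S$ with residue field $k_v$, the fiber $\E_v$ has identity component $\E_v^0$ and component group $\Phi_v$. We put $c_v=\#\Phi_v(k_v)$.
\item $\E^{p\Phi}(S)$ is the group of sections whose image in $\Phi_v(\kbar)$ lies in $p\Phi_v(\kbar)$ for every $v$. It contains $p\E(S)$.
\item $C$ is the smooth compactification of $\E[p]\setminus\{0\}$. For odd $p$, its quotient by $-1$ is $C^+$.
\end{enumerate}

As in \cite{GL}, reduction types are understood over $k_v$. So $v$ is said to be \emph{of type $\mathrm{I}_{2n}^*$} if this is its Kodaira symbol and moreover $\Phi_v(k_v)\simeq(\Z/2\Z)^2$.

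\begin{thm}[{\cite[Theorem~1.1]{GL}}]
\label{thm:main}
Suppose that $\Gal(K^s/\kbar(S))$ acts transitively on $E[p]\setminus\{0\}$.
\begin{enumerate}
\item[1)] For $p\geq 3$, there is an injective homomorphism
$$
\E^{p\Phi}(S)/p\E(S)\hookrightarrow\ker\left(N_{C/C^+}:\Pic(C)[p]\to\Pic(C^+)[p]\right),
$$
and
$$
\rk_\Z E(K)\leq\dim_{\F_p}\Pic(C)[p]-\dim_{\F_p}\Pic(C^+)[p]+\#\{v\in\Sigma : p\mid c_v\}.
$$
\item[2)] For $p=2$, there is an injective homomorphism
$$
\E^{2\Phi}(S)/2\E(S)\hookrightarrow\ker\left(N_{C/S}:\Pic(C)[2]\to\Pic(S)[2]\right),
$$
and
\begin{align*}
\rk_\Z E(K)\leq{}&\dim_{\F_2}\Pic(C)[2]-\dim_{\F_2}\Pic(S)[2]+\#\{v\in\Sigma : 2\mid c_v\}\\
&+\#\{v\in\Sigma : v\text{ is of type $\mathrm{I}_{2n}^*$ for some $n\geq0$}\}.
\end{align*}
\end{enumerate}
\end{thm}

The proof occupies \S\ref{sub:main}. We make three comments on it.
\begin{enumerate}
\item The homomorphism is $P\mapsto\frac1p\divisor f(P)$, for a certain function $f$ on $E$ defined over $k(C)=K(T_0)$, where $T_0$ is a point of order $p$. For odd $p$, it is the function with divisor $p(T_0)-p(-T_0)$ and value $1$ at the origin. For $p=2$, if $E$ is given by $y^2=F(x)$ with $F$ a monic cubic, it is $(x-x(T_0))^3/y^2$.
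\item We quote only standard facts: the definition and basic properties of the Weil pairing, the \'etaleness of $[p]$ on $\E$, the Kodaira-N\'eron list of fibers, and the Lang-N\'eron theorem. Each is stated where it is used, and the earlier proof needs all of them too.
\item Characteristics $2$ and $3$ are excluded in \cite{GL}. As in \cite{BGL}, we only need $p$ to be invertible in $k$.
\end{enumerate}

In \cite[Remark~1.2]{GL} the theorem is sharpened by appealing to a result of Dokchitser \cite{Dok}. This sharpening also takes only a few lines, which are given in \S\ref{sub:norms}.

\begin{prop}
\label{prop:norms}
The image of the homomorphism $P\mapsto\frac1p\divisor f(P)$ is killed by $N_{C/Y}$ for every intermediate curve $C\to Y\to S$ with $\deg(C\to Y)>1$.
\end{prop}


\subsection{Comparison with earlier work}

In \cite[\S2.1]{GL}, the descent map is the composite
$$
\E^{p\Phi}(S)/p\E(S)\longrightarrow H^1(S,\E[p])\longrightarrow H^1(C,\mu_p)\longrightarrow\Pic(C)[p].
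$$
To handle the middle arrow, one shows that $\E[p]$ and the Weil restriction of $\mu_p$ are N\'eron models, passes to the generic fiber, and invokes the injectivity of $H^1(K,E[p])\to H^1(k(C),\mu_p)$ from \cite{DSS}. The Kummer sequences of two curves are then compared in order to handle the last arrow. Baril Boudreau, Gillibert and Levin \cite[\S2.4]{BGL} extend this method to abelian varieties, with the vanishing of $H^1$ of the geometric monodromy group as an input. The explicit $2$-descent map $P\mapsto\frac12\divisor(x(P)-x(T_0))$, which agrees with ours, appears in \cite[Proposition~4.1]{GHL} and \cite[Proposition~1.3]{BGL}. Its injectivity is derived there from the cohomological description.

The simplification in this note comes from the choice of $f$. Classical descent evaluates a function with divisor $p(T_0)-p(0)$; see \cite[\S X.1]{AEC} and \cite{DSS}. Our function has no zero or pole on $E(K)$, and its norm is equal to $1$, rather than merely being a $p$-th power. The norm condition in Theorem~\ref{thm:main} therefore holds by construction. More importantly, the normalization singles out one $p$-th root of $f(P)$. This gives the direct argument of Lemma~\ref{lem:key}, which takes the place of \cite{DSS}.

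\begin{rmq}
The ingredients of Lemma~\ref{lem:key} have well-known antecedents. A Galois element $\sigma$ with $\sigma-1$ invertible is the mechanism behind Sah's lemma and Bashmakov's Kummer theory \cite[Chap.~V]{Lang}. Schaefer and Stoll \cite{SS} exploit the action of scalars on $\mu_p$-valued functions on $E[p]\setminus\{0\}$. For $p=2$, it is classical that the halves of a point correspond to triples of square roots with prescribed product; see \cite{BZ}. What we offer as new is only the way these ideas are combined with the norm one normalization. The cohomological method retains the advantage of embedding the whole of $H^1(S,\E[p])$, which is not part of Theorem~\ref{thm:main} and is not considered here.
\end{rmq}


\section{Proofs}


\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:main}

Let $G=\Gal(K^s/K)$ and $\T=E[p](K^s)\setminus\{0\}$. Fix $T_0\in\T$. By transitivity, $C$ is geometrically integral with function field $L=K(T_0)$. For $T\in\T$, put
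$$
(d,\,C',\,B_T)=
\begin{cases}
(2,\ C^+,\ \{T,-T\}) & \text{if } p\geq3,\\
(3,\ S,\ \T) & \text{if } p=2.
\end{cases}
$$
In both cases $d=\deg(C\to C')$ is a prime divisor of $p^2-1$. The sets $B_T$, which we call \emph{blocks}, partition $\T$ and are permuted transitively by $G$. Each of them has $d$ elements, whose sum is $0$.

For $u\in L$, let $u_T$ be the image of $u$ under the $K$-embedding $L\to K^s$ which sends $T_0$ to $T$. Let $N$ denote the norm from $C$ to $C'$. Since $B_{T_0}$ is the set of conjugates of $T_0$ over $k(C')$, we have
\begin{equation}
\label{eq:conj}
\tau(u_T)=u_{\tau T}\quad(\tau\in G),\qquad N(u)=\prod_{T\in B_{T_0}}u_T.
\end{equation}

We recall two facts from \cite[Corollary~III.3.5 and \S III.8]{AEC}. A divisor of degree zero on $E$ is principal if and only if its sum in $E$ is zero. For $U\in E[p]$, there is a function with divisor $[p]^*((U)-(0))$, and translation by $R\in E[p]$ multiplies it by $e_p(R,U)\in\mu_p$; the Weil pairing $e_p$ so defined is bilinear, alternating, nondegenerate and $G$-equivariant.

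For $T\in\T$, consider the divisor
$$
\Delta_T=\sum_{T'\in B_T}\bigl((T)-(T')\bigr).
$$
It has degree zero and sum $dT$, so it is linearly equivalent to $(dT)-(0)$. Its support does not contain $0$. Hence there are unique functions $f_T,g_T\in K^s(E)$ such that
$$
\divisor f_T=p\Delta_T,\qquad\divisor g_T=[p]^*\Delta_T,\qquad f_T(0)=g_T(0)=1.
$$

\begin{lem}
\label{lem:fg}
For all $T\in\T$, $\tau\in G$, $R\in E[p]$ and every block $B$, we have:
\begin{enumerate}
\item[(a)] $\tau(f_T)=f_{\tau T}$ and $\tau(g_T)=g_{\tau T}$;
\item[(b)] $f_T\circ[p]=g_T^p$;
\item[(c)] $\prod_{T\in B}f_T=\prod_{T\in B}g_T=1$;
\item[(d)] $g_T(X+R)=e_p(R,dT)\,g_T(X)$, as functions of $X\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), (b) and (c), both sides have the same divisor and take the value $1$ at $0$. For (d), note that $g_T$ is the product of a function with divisor $[p]^*((dT)-(0))$ and a function of the form $h\circ[p]$, and that the latter is invariant under translation by $R$.
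\end{proof}

We write $f=f_{T_0}$ and $g=g_{T_0}$. By (a), these functions are defined over $L$. No point of $\T$ is $K$-rational, so $f_T(P)$ and $g_T(Q)$ are finite and nonzero whenever $P\in E(K)$ and $pQ=P$. The conjugates of $f(P)\in L^\times$ are the $f_T(P)$, and (c) gives
\begin{equation}
\label{eq:normone}
N(f(P))=1.
\end{equation}

The next lemma is the heart of the proof.

\begin{lem}
\label{lem:key}
Let $P\in E(K)$. If $f(P)=au^p$ with $a\in k^\times$ and $u\in L^\times$, then $P\in pE(K)$.
\end{lem}

\begin{proof}
By \eqref{eq:normone}, $a^dN(u)^p=1$. Choose integers $r,s$ with $rp+sd=1$. After replacing $u$ by $a^rN(u)^{-s}u$, we have $f(P)=u^p$ and $N(u)=1$. By conjugation, $u_T^p=f_T(P)$ for all $T$, and the $u_T$ have product $1$ over each block.

The group $\Gal(K^s/\kbar(S))$ fixes $\mu_p$, so it acts on $E[p]$ through a subgroup of $\SL_2(\F_p)$. By transitivity, the order of this subgroup is divisible by $p^2-1$. Hence some $\sigma\in\Gal(K^s/\kbar(S))$ acts on $E[p]$ with order $d$. For odd $p$ it acts as $-1$, the only involution in $\SL_2(\F_p)$, and for $p=2$ it permutes $\T$ cyclically. Thus the orbits of $\sigma$ on $\T$ are the blocks, and $\sigma-1$ is bijective on $E[p]$. Take $Q\in E(K^s)$ with $pQ=P$. Since $\sigma Q-Q\in E[p]=(\sigma-1)E[p]$, we may translate $Q$ by a point of $E[p]$ so that $\sigma Q=Q$. We claim that this $Q$ is rational.

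Put $\zeta_T=g_T(Q)/u_T$, which lies in $\mu_p$ by (b). As $\sigma$ fixes both $\mu_p$ and $Q$, we have $\zeta_T=\sigma(\zeta_T)=\zeta_{\sigma T}$. So $\zeta_T$ is constant on each block. Its product over a block is $1$ by (c), whence $\zeta_T^d=1$. Since $d$ is prime to $p$, we get $\zeta_T=1$, that is,
$$
g_T(Q)=u_T\qquad\text{for all }T\in\T.
$$
By (a) and \eqref{eq:conj}, this system of equations is stable under $G$, so $\tau Q$ satisfies it for every $\tau\in G$. As $\tau Q-Q\in E[p]$, (d) yields $e_p(\tau Q-Q,dT)=1$ for all $T\in\T$. By nondegeneracy $\tau Q=Q$, and so $Q\in E(K)$.
\end{proof}

\begin{lem}
\label{lem:local}
If $P\in\E^{p\Phi}(S)$, then the divisor of $f(P)$ on $C$ is divisible by $p$.
\end{lem}

\begin{proof}
Let $w$ be a closed point of $C$, lying over $v\in S$, and let $t$ be a uniformizer at $w$. Expansion in $t$ embeds $\mathcal{O}_{C,w}$ in $\mathcal{O}=\kbar[[t]]$, and makes $\Spec\mathcal{O}$ an $S$-scheme.

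Over $\kbar$, the group $\E_v^0$ is an elliptic curve, $\mathbf{G}_{\rm m}$ or $\mathbf{G}_{\rm a}$, so $\E_v^0(\kbar)$ is $p$-divisible. The hypothesis therefore says that the reduction of $P$ lies in $p\E_v(\kbar)$. Since $p$ is invertible on $S$, the map $[p]:\E\to\E$ is \'etale \cite[\S7.3, Lemma~2]{BLR}, and Hensel's lemma provides $Q\in\E(\mathcal{O})$ with $pQ=P$. By (b), $f(P)=g(Q)^p$ in $\kbar((t))$. Hence $p$ divides the order of $f(P)$ at $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $P\in\E^{p\Phi}(S)$, Lemma~\ref{lem:local} allows us to define a divisor on $C$ by
$$
D_P=\tfrac1p\divisor f(P).
$$
The divisor $pD_P$ is principal, and $N(D_P)=0$ by \eqref{eq:normone}. So the class $[D_P]$ lies in
$$
W=\ker\left(N:\Pic(C)[p]\to\Pic(C')[p]\right).
$$

Let $P,P'\in\E^{p\Phi}(S)$, and write $P=pQ$ and $P'=pQ'$ in $E(K^s)$. An element of $\Gal(K^s/L)$ translates $Q$ and $Q'$ by points of $E[p]$, so by (d) it fixes
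$$
z=\frac{g(Q+Q')}{g(Q)\,g(Q')}.
$$
Thus $z\in L^\times$, and (b) gives $D_{P+P'}-D_P-D_{P'}=\divisor z$. Hence $P\mapsto[D_P]$ is a homomorphism. If $P=pQ$ with $Q\in E(K)$, then $D_P=\divisor g(Q)$ is principal. Conversely, if $D_P=\divisor u$, then $f(P)/u^p$ has trivial divisor. It is then in $k^\times$, because $C$ is projective and geometrically integral, and Lemma~\ref{lem:key} shows that $P\in pE(K)$. We have obtained the required injection
$$
\E^{p\Phi}(S)/p\E(S)\hookrightarrow W.
$$

It remains to count dimensions. By the Lang-N\'eron theorem, an elliptic curve over $K$ which does not come from $k$ has a finitely generated group of $K$-points \cite[\S2]{Conrad}. This applies to $E$, whose $p$-torsion is not rational over $\kbar(S)$. The kernel of the reduction map
$$
E(K)/pE(K)\longrightarrow\bigoplus_{v\in\Sigma}\Phi_v(k_v)/p\Phi_v(k_v)
$$
is contained in $\E^{p\Phi}(S)/p\E(S)$. Consequently
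$$
\rk_\Z E(K)\leq\dim_{\F_p}E(K)/pE(K)\leq\dim_{\F_p}W+\sum_{v\in\Sigma}\dim_{\F_p}\Phi_v(k_v)/p\Phi_v(k_v).
$$
Pullback from $C'$ followed by $N$ is multiplication by $d$, so $N$ is surjective on $p$-torsion and
$$
\dim_{\F_p}W=\dim_{\F_p}\Pic(C)[p]-\dim_{\F_p}\Pic(C')[p].
$$
Finally, $\Phi_v(\kbar)$ is $(\Z/2\Z)^2$ for the Kodaira symbols $\mathrm{I}_{2n}^*$, and is cyclic for all others \cite[Chap.~IV, Table~4.1]{ATAEC}. So the term indexed by $v$ is $2$ if $p=2$ and $v$ is of type $\mathrm{I}_{2n}^*$. In every other case it is $1$ or $0$, according as $p$ divides $c_v$ or not. This proves both inequalities.
\end{proof}


\subsection{Proof of Proposition~\ref{prop:norms}}
\label{sub:norms}

Let $M=k(Y)$, and let $A\subset\T$ be the set of conjugates of $T_0$ over $M$. The sum of the points of $A$ belongs to $E(M)[p]$. This group is zero, because every point of $\T$ has degree $p^2-1>[M:K]$ over $K$. By (a) and (d) of Lemma~\ref{lem:fg}, the function $h=\prod_{T\in A}g_T$ is therefore defined over $M$ and invariant under translation by $E[p]$.

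Let $P\in\E^{p\Phi}(S)$, and write $P=pQ$ in $E(K^s)$. It follows that $h(Q)\in M^\times$, and (b) gives $N_{L/M}(f(P))=h(Q)^p$. Hence $N_{C/Y}(D_P)=\divisor h(Q)$ is principal. \qed


\end{document}
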